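\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\dmax}{d_{\mathrm{max}}}
\newcommand{\dave}{d_{\mathrm{ave}}}

\begin{document}

\title{The metastable regime for Glauber dynamics on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider low-temperature Glauber dynamics for the Ising model, with pair potential $J>0$ and magnetic field $h>0$, on the Configuration Model with minimal degree $d\geq3$. The Arrhenius law for the crossover from all-minus to all-plus is available under the \emph{key hypothesis} that all-minus is the unique metastable state. This hypothesis had been verified only for small fields, and was open for random regular graphs of degree $3$, $4$ and $5$.

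For $r$-regular graphs we determine its limiting probability for every $r\geq3$ and every $h>0$. It holds with high probability if and only if $h<(r-2)J$, and then every other well is shallower by an amount of the order of the number of vertices. On the uniform simple $r$-regular graph it holds with high probability if and only if $h<rJ$. For general degree distributions we prove it on a non-empty interval of fields for every $d\geq3$. The largest interval that works for all distributions with minimal degree $d$ ends at $(\frac23d+O(\sqrt d))J$, which disproves the conjectured value $(d-1)J$. We also identify the second-order term of the energy barrier for large $r$. The main new tool is the fact that near-optimal solutions of a Lipschitz optimisation problem on a random regular graph cannot all avoid a macroscopic set of vertices.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

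At low temperature a ferromagnet that is magnetised against a weak field stays that way for a long time, until a fluctuation creates a droplet that is able to grow. The pathwise approach and the potential-theoretic approach to such \emph{metastable behaviour} are described in the monographs by Olivieri and Vares~\cite{OV} and Bovier and den Hollander~\cite{BdH}. To obtain sharp results one must know that the system cannot be caught, on its way to equilibrium, in a well as deep as the one it started from. On a lattice this is checked with the help of translation invariance and the explicit shape of the critical droplet. On a sparse random graph neither is available.

Dommers~\cite{Do} studied this problem on random regular graphs, and Dommers, den Hollander, Jovanovski and Nardi~\cite{DHJN} on the Configuration Model. Later work deals with long-range interactions (Jacquier~\cite{Ja}), and with fixed positive temperature on random regular graphs (Can, van der Hofstad and Kumagai~\cite{CHK}) and on dense Erd\H{o}s-R\'enyi graphs (den Hollander and Jovanovski~\cite{dHJ}, Bovier, Marello and Pulvirenti~\cite{BMP}). To our knowledge, the conditions in \cite{Do} and \cite{DHJN} are still the best ones for uniqueness of the metastable state. In the present paper we find the exact condition for regular graphs, and the asymptotically best condition in terms of the minimal degree for general graphs.

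Sections~\ref{s:model} and \ref{s:meta} define the dynamics and the key hypothesis. Section~\ref{s:CM} introduces the random graph and recalls what is known. Section~\ref{s:main} contains the main theorems, which are discussed in Section~\ref{s:disc}.

\subsection{Ising model and Glauber dynamics}\label{s:model}

Let $G=(V,E)$ be a multigraph with $n\geq2$ vertices. The energy of a configuration $\xi\in\{-1,+1\}^V$ is
\[
\cH(\xi)=-\frac J2\sum_{(v,w)\in E}\xi(v)\xi(w)-\frac h2\sum_{v\in V}\xi(v),\qquad J,h>0 .
\]
At inverse temperature $\beta$, a single spin flip $\xi\to\zeta$ occurs at rate $e^{-\beta[\cH(\zeta)-\cH(\xi)]_+}$. We identify a configuration with its set $S$ of plus spins, so that all-minus is $\boxminus=\emptyset$ and all-plus is $\boxplus=V$. If $c(S)$ denotes the number of edges between $S$ and $V\setminus S$, then
\begin{equation}\label{e:H}
H(S):=\cH(S)-\cH(\boxminus)=Jc(S)-h|S| .
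\end{equation}
The unique minimiser of $H$ is $\boxplus$.

\subsection{Metastability}\label{s:meta}

A \emph{path} is a sequence of configurations in which each step flips at most one spin. The \emph{communication height} $\Phi(S,T)$ is the minimum, over paths from $S$ to $T$, of the maximum of $H$ along the path. The \emph{energy barrier} and the \emph{stability level} of $S\neq\boxplus$ are
\[
\Gamma^\star=\Phi(\boxminus,\boxplus),\qquad \cV(S)=\min_{T\colon H(T)<H(S)}\Phi(S,T)-H(S).
\]
The \emph{metastable states} are the maximisers of $\cV$, and the key hypothesis reads:
\begin{itemize}
\item[(H)] $\boxminus$ is the only metastable state.
\end{itemize}
On a connected graph, (H) implies that the crossover time $\tau_\boxplus$ satisfies
\begin{equation}\label{e:arr}
\lim_{\beta\to\infty}e^{-\beta\Gamma^\star}E_\boxminus(\tau_\boxplus)\in(0,\infty),\qquad
\lim_{\beta\to\infty}P_\boxminus\big(\tau_\boxplus>t\,E_\boxminus(\tau_\boxplus)\big)=e^{-t},\quad t\geq0 .
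\end{equation}
See \cite[Chapter 16]{BdH} and \cite[Theorems 1.3--1.5]{DHJN}; we use the numbering of the arXiv version of \cite{DHJN}. We measure by how much (H) holds through the \emph{gap}
\[
\Delta=\Gamma^\star-\max_{S\neq\boxminus,\boxplus}\cV(S).
\]
By Lemma~\ref{l:gap} below, (H) is equivalent to $\Delta>0$.

\subsection{Configuration Model}\label{s:CM}

Give the $n$ vertices i.i.d.\ degrees $d_v$ with law $f$, conditioned to have an even sum, and match the half-edges uniformly at random. The resulting multigraph is $\CM_n$, its law is $\PP_n$, and its barrier and gap are $\Gamma_n^\star$ and $\Delta_n$. As in \cite{DHJN}, we assume that
\[
\dmin=\min\{k\colon f(k)>0\}\geq3,\qquad \dave=\sum_k kf(k)<\infty .
\]
The parameters $f,J,h$ are fixed while $n\to\infty$ through admissible values, and ``w.h.p.'' means with probability tending to $1$. We say that (H) holds \emph{with a linear gap} if there is an $a=a(f,J,h)>0$ such that $\Delta_n\geq an$ w.h.p.

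Put $\psi(\rho)=(1+\rho)\log(1+\rho)+(1-\rho)\log(1-\rho)$. For real $k>2$ define $\rho_k\in(0,1)$ and $\phi_k$ by
\[
\psi(\rho_k)=\frac{4\log2}{k},\qquad \phi_k=1-\rho_k .
\]
Since $\rho^2\leq\psi(\rho)<2\rho\log 2$ on $(0,1)$, we have
\begin{equation}\label{e:rho}
\frac2k<\rho_k\leq2\sqrt{\frac{\log2}{k}} .
\end{equation}
The quantity $I_k(\frac12)$ in \cite{DHJN} equals $\frac14\phi_k$. In our notation, \cite[Theorem 1.6]{DHJN} states that (H) holds w.h.p.\ when
\begin{equation}\label{e:old}
\frac hJ\Big(\frac1{\dave}+\frac12\Big)<\frac{\phi_{\dave}}2-\frac{(1-\phi_{\dmin})^2}{2-\phi_{\dmin}} .
\end{equation}
This forces $h<J$, however large the degrees are. It is conjectured in \cite[Section 1.6]{DHJN} that $h<(\dmin-1)J$ is enough. For the uniform simple $r$-regular graph, Dommers~\cite{Do} proved (H) when $r\geq6$ and $h<C_0\sqrt r\,J$ with $C_0$ a small constant. He conjectured that the restriction $r\geq6$ can be removed.

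\subsection{Main theorems}\label{s:main}

Our first theorem settles hypothesis (H) on random regular graphs.

\begin{theorem}\label{t:reg}
Let $f=\delta_r$ with $r\geq3$. Then
\[
\lim_{n\to\infty}\PP_n\big(\CM_n\text{ satisfies {\rm (H)}}\big)=
\begin{cases}
1,&0<h<(r-2)J,\\
e^{-(r-1)/2},&(r-2)J\leq h<rJ,\\
0,&h\geq rJ.
\end{cases}
\]
In the first case {\rm (H)} holds with a linear gap. The uniform simple $r$-regular graph satisfies {\rm (H)} w.h.p.\ if and only if $0<h<rJ$.
\end{theorem}

Our second and third theorem concern general degree distributions. Abbreviate
\[
d=\dmin,\qquad \phi=\phi_d,\qquad \eta=\frac h{dJ},
\]
and for $x\in(0,1)$ define
\[
Q(x)=\max\bigg\{\frac{x\,[1+\eta-2\phi(1-x)]_+^2}{1-\phi(1-x)},\ \frac{(1-x)\,[1-2\phi x]_+^2}{1-\phi x}\bigg\}.
\]

\begin{theorem}\label{t:gen}
Hypothesis {\rm (H)} holds with a linear gap in each of the following cases:
\begin{itemize}
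\item[(a)] $\eta<\phi^2/64$.
\item[(b)] There is an $x\in(0,1)$ with $\eta<\phi(1-x)$ and
\[
Q(x)<\max\Big\{\frac{(\phi-\eta)^2}\phi,\ \phi_{\dave}-\frac{4h}{J\dave}\Big\}.
\]
\end{itemize}
Condition {\rm (b)} is satisfied when $\eta<\frac23-\frac43\rho_d$, and also when \eqref{e:old} holds.
\end{theorem}

\begin{theorem}\label{t:fail}
{\rm (a)} For every $f$ and every $h\geq(d-2)J$, the probability of {\rm (H)} is bounded away from $1$ as $n\to\infty$.\\
{\rm (b)} If $d\geq3$ and $\frac23+\frac12\rho_d<\eta<1$, then there is an $f$ with $\dmin=d$, supported on two degrees, for which {\rm (H)} fails w.h.p.
\end{theorem}

Let $h_c(d)$ be the supremum of those $h_0$ for which (H) holds w.h.p.\ for all $0<h<h_0$ and all $f$ with $\dmin=d$. The three theorems, together with \eqref{e:arr} and \eqref{e:rho}, give the following.

\begin{corollary}\label{c:main}
For every $d\geq3$ we have $0<h_c(d)\leq(d-2)J$, and
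\[
h_c(d)=\big(\tfrac23d+O(\sqrt d)\big)J,\qquad d\to\infty .
\]
The laws in \eqref{e:arr} hold w.h.p.\ for $f=\delta_r$ when $0<h<(r-2)J$, and for general $f$ under the conditions of Theorem~\ref{t:gen}.
\end{corollary}

Our last theorem is about the exponent in \eqref{e:arr}. Let $P_*\approx0.7632$ be the ground state energy density of the Sherrington-Kirkpatrick model, normalised as in \cite{DMS}.

\begin{theorem}\label{t:bar}
For every $\varepsilon>0$ there are $r_0<\infty$ and $\eta_0>0$ such that, for $f=\delta_r$ with $r\geq r_0$ and $0<h\leq\eta_0rJ$, w.h.p.
\[
\bigg|\frac{\Gamma_n^\star}{Jn}-\frac{(r-h/J)^2}{4r}+\frac{P_*}2\sqrt r\,\bigg|\leq\varepsilon\sqrt r .
\]
\end{theorem}

\subsection{Discussion}\label{s:disc}
\mbox{}

\medskip\noindent{\bf 1.}
Theorem~\ref{t:reg} proves the conjecture in \cite{Do}, and extends the range of fields from order $\sqrt r\,J$ to its natural end. The conjecture in \cite{DHJN} is false for two reasons. For $h\geq(d-2)J$, a self-loop can destabilise $\boxminus$. The second reason is macroscopic and already operates below $(d-2)J$, for instance at $d=20$ and $h=17.5J$. In Theorem~\ref{t:fail}(b) the vertices of low degree can turn plus on their own, and the system is then held in a deeper well by the vertices of high degree.

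\medskip\noindent{\bf 2.}
The proofs in \cite{Do} and \cite{DHJN} compare an upper bound on $\cV(S)$ with a lower bound on $\Gamma_n^\star$. Our Theorem~\ref{t:gen}(b) refines that strategy. Theorems~\ref{t:reg} and \ref{t:gen}(a) instead compare $\cV(S)$ with $\Gamma_n^\star$ directly, without knowing the value of either. We escape from $S$ along $S\cup\gamma_t$, where $\gamma$ is a good path out of $\boxminus$. This device is familiar from lattices \cite[Chapter 17]{BdH}, where $\gamma$ is translated so that it touches $S$. Lemma~\ref{l:spread} is our substitute for translation invariance.

\medskip\noindent{\bf 3.}
The conclusion of Lemma~\ref{l:spread} is close in spirit to the multiple valleys of Chatterjee~\cite{Ch}. Its proof combines three known ideas: a quadratic penalty makes an optimiser stable (Bousquet and Elisseeff~\cite{BE}), the boundary of a ball can be resampled by switchings (Bauerschmidt, Huang and Yau~\cite{BHY}), and the diagonals of a cube are controlled by its edges (Enflo~\cite{En}).

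\medskip\noindent{\bf 4.}
The bounds in \cite[Theorems 1.7--1.8]{DHJN} differ at order $\sqrt r\,Jn$. Theorem~\ref{t:bar} closes this gap. It is a short deduction from the minimum bisection asymptotics of Dembo, Montanari and Sen~\cite{DMS}. We do not prove that $\Gamma_n^\star/n$ converges for fixed $f$ \cite[Conjecture 1.10]{DHJN}, and we do not determine the exact range of (H) for an individual non-regular $f$.

\medskip\noindent{\bf Outline.}
Section~\ref{s:energy} collects energy estimates. Section~\ref{s:spread} proves that near-optimal sets are evenly spread. Theorem~\ref{t:reg} is proved in Section~\ref{s:preg}, Theorem~\ref{t:gen} in Section~\ref{s:pgen}, and Theorems~\ref{t:fail} and \ref{t:bar} in Section~\ref{s:prest}.

\section{Energy estimates}\label{s:energy}

From now on $J=1$, which is no loss of generality. Write $\ell_S=\sum_{v\in S}d_v$, $\ell=\ell_V$ and $\dmax=\max_vd_v$. Note that $c(S)\leq\ell_S$ and $h|S|\leq\eta\ell_S$. Since $\dave<\infty$, we have $\ell/n\to\dave$ and $\dmax/n\to0$ in probability. In this section we condition on degree sequences with these two properties.

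\subsection{Submodularity}

Let $e(A,B)$ be the number of edges between disjoint sets $A$ and $B$. Inspecting each edge, we find that
\begin{equation}\label{e:sub}
H(S\cup T)+H(S\cap T)=H(S)+H(T)-2e(S\setminus T,T\setminus S),
\end{equation}
and the same identity holds for $c$. The first part of the next lemma is standard (see Cirillo and Nardi~\cite{CN}).

\begin{lemma}\label{l:gap}
{\rm (a)} {\rm (H)} holds if and only if $\Delta>0$, and in that case $\cV(\boxminus)=\Gamma^\star$.\\
{\rm (b)} If $H(\{v\})\leq0$ for some vertex $v$, then {\rm (H)} fails.
\end{lemma}

\begin{proof}
(a) Starting from $\boxminus$, move repeatedly to a configuration of lower energy at the least possible cost. This ends in $\boxplus$, and each leg starts at energy at most $0$. Hence $\cV(\boxminus)\leq\Gamma^\star\leq\max_{S\neq\boxplus}\cV(S)$, which gives the claim.

(b) If $H(\{v\})<0$, then $\cV(\boxminus)=0\leq\cV(\{v\})$. If $H(\{v\})=0$, then $\cV(\boxminus)=\cV(\{v\})$.
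\end{proof}

A path is \emph{increasing} if every step adds one vertex. The following argument is due to Bienstock and Seymour~\cite{BS}, in the setting of graph searching.

\begin{lemma}\label{l:mono}
There is an increasing path from $\boxminus$ to $\boxplus$ along which $H\leq\Gamma^\star$.
\end{lemma}

\begin{proof}
Let $m$ be the length of some optimal path. Consider all sequences $\emptyset=X_0,\dots,X_m=V$ with $|X_i\setminus X_{i-1}|\leq1$ and $H(X_i)\leq\Gamma^\star$ for all $i$. Choose one that minimises $\sum_iH(X_i)$ and, subject to that, $\sum_i|X_i|$. Then $H(X_{i-1}\cup X_i)\geq H(X_i)$, since otherwise we could replace $X_i$ by $X_{i-1}\cup X_i$. By \eqref{e:sub}, $H(X_{i-1}\cap X_i)\leq H(X_{i-1})$. Hence $X_{i-1}\subseteq X_i$, since otherwise we could replace $X_{i-1}$ by $X_{i-1}\cap X_i$. Now delete repetitions.
\end{proof}

\subsection{Flipping in random order}

\begin{lemma}\label{l:rand}
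For every $S\subseteq V$ there is an increasing path from $\emptyset$ to $S$, parametrised as $(S_p)_{p\in[0,1]}$, such that
\[
|S_p|=p|S|+o(\ell),\qquad c(S_p)\leq p(1-p)\ell_S+p^2c(S)+o(\ell).
\]
The error terms are uniform in $p$, in $S$ and in the matching of the half-edges.
\end{lemma}

\begin{proof}
Give the vertices of $S$ independent uniform labels in $(0,1)$, and let $S_p$ consist of those with label at most $p$. An edge leaving $S$ is counted by $c(S_p)$ with probability $p$, and an edge inside $S$ with probability at most $2p(1-p)$. So the mean of $c(S_p)$ is at most $pc(S)+p(1-p)(\ell_S-c(S))$.

By the Efron-Stein inequality, $|S_p|$, $\ell_{S_p}$ and $c(S_p)$ have variance at most $\sum_vd_v^2\leq\dmax\ell=o(\ell^2)$. Thus, for fixed $K$ and large $n$, there is a labelling for which all three are within $\ell/K$ of their means at each of $p=0,\frac1K,\dots,1$. Between two consecutive such points, $|S_p|$ and $c(S_p)$ vary by at most the increment of $\ell_{S_p}$, which is at most $3\ell/K$. Let $K\to\infty$ slowly.
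\end{proof}

\subsection{Expansion}

The next lemma is a first moment estimate of the kind used by Bollob\'as~\cite{Bo} and in \cite[Section 2]{DHJN}. Part (b) shows that the constant obtained for bisections serves for all volumes. It also shows that $\CM_n$ is connected w.h.p.

\begin{lemma}\label{l:exp}
For every $\varepsilon\in(0,1)$ there is a $\delta>0$ such that w.h.p.:
\begin{itemize}
\item[(a)] $c(S)\geq(1-\frac2d-\varepsilon)\ell_S$ for all $S$ with $\ell_S\leq\delta\ell$.
\item[(b)] $c(S)\geq(\phi-\varepsilon)\,\ell_S(\ell-\ell_S)/\ell$ for all $S$.
\item[(c)] $\Gamma_n^\star/\ell\geq\frac14\phi_{\dave}-h/\dave-\varepsilon$, and $\Gamma_n^\star/\ell\geq[\phi-\eta]_+^2/(4\phi)-\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s(x)=-x\log x-(1-x)\log(1-x)$. For $L=x\ell$ with $0<x\leq\frac12$, put $z=x/(1-x)\leq1$. Since $d_v\geq d$ and $n\leq\ell/d$,
\begin{equation}\label{e:count}
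|\{S\colon\ell_S=L\}|\leq z^{-L/d}\prod_v(1+z^{d_v/d})\leq z^{-L/d}(1+z)^{\ell/d}=e^{\ell s(x)/d}.
\end{equation}

(a) Let $\ell_S=L=x\ell$ with $x\leq\frac14$. Reveal the partners of the half-edges of $S$ one by one. There are at most $L$ steps, and each creates an edge inside $S$ with conditional probability at most $L/(\ell-2L)\leq2x$. If $S$ violates (a), then it spans more than $(\frac1d+\frac\varepsilon2)L$ edges. By \eqref{e:count} and $s(x)\leq x\log(e/x)$, the expected number of such $S$ is at most
\[
(e/x)^{L/d}\,2^L\,(2x)^{(1/d+\varepsilon/2)L}\leq\big(6x^{\varepsilon/2}\big)^L .
\]
Choose $\delta\leq\frac14$ with $6\delta^{\varepsilon/2}\leq\frac12$. The sum over $1\leq L\leq\delta\ell$ tends to $0$ by dominated convergence.

(b) By symmetry, part (a) and \eqref{e:rho}, we may assume that $x\in[\delta,\frac12]$. Put $w=x(1-x)$ and consider an admissible value $K=(1-\rho)w\ell$ of $c(S)$, with $\rho\in[0,1]$. By Stirling's formula, the probability that $c(S)=K$ is
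\[
\binom LK\binom{\ell-L}KK!\,\frac{(L-K-1)!!\,(\ell-L-K-1)!!}{(\ell-1)!!}\leq\ell^{O(1)}e^{-\ell D_x(\rho)/2}.
\]
Here $D_x(\rho)$ is the relative entropy of the probability vector
\[
\big(x^2+\rho w,\ (1-\rho)w,\ (1-\rho)w,\ (1-x)^2+\rho w\big)
\]
with respect to the same vector at $\rho=0$. We have $D_x(0)=D_x'(0)=0$, $D_x(1)=s(x)$ and $D_{1/2}=\psi/2$. Differentiating twice gives
\[
m_x(t):=(1-t)D_x''(t)=\frac{w(1+t)}{t+w(1-t)^2}.
\]
Therefore
\[
\frac{D_x(\rho)}{s(x)}=\int_0^1\frac{[\rho-t]_+}{1-t}\,m_x(t)\,dt\bigg/\int_0^1m_x(t)\,dt .
\]
The two functions
\[
t\mapsto\frac{[\rho-t]_+}{1-t},\qquad t\mapsto\frac{m_x(t)}{m_{1/2}(t)}=\Big(1+\frac{1-4w}w\,\frac t{(1+t)^2}\Big)^{-1}
\]
are non-increasing on $(0,1)$. They are therefore positively correlated under the probability density proportional to $m_{1/2}$, which means that
\begin{equation}\label{e:D}
\frac{D_x(\rho)}{s(x)}\geq\frac{D_{1/2}(\rho)}{\log2}=\frac{\psi(\rho)}{2\log2}.
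\end{equation}
By \eqref{e:count}, the expected number of sets with given $L$ and $K$ is at most
\[
\ell^{O(1)}\exp\Big[\ell s(x)\Big(\frac1d-\frac{\psi(\rho)}{4\log2}\Big)\Big].
\]
This is exponentially small, uniformly in $x\in[\delta,\frac12]$ and $\rho\geq\rho_d+\varepsilon$. Sum over $L$ and $K$.

(c) For each $x\in[0,1]$, every path from $\boxminus$ to $\boxplus$ visits a set $S$ with $|\ell_S-x\ell|\leq\dmax$. By (b), with a smaller $\varepsilon$, such a set has $H(S)/\ell\geq\phi x(1-x)-\eta x-\varepsilon$. Maximising over $x$ gives the second bound. For the first bound, which is essentially \cite[Theorem 1.8]{DHJN}, take $x=\frac12$ and repeat the proof of (b) with \eqref{e:count} replaced by $2^n=e^{\ell(\log2)/\dave+o(\ell)}$. This gives $c(S)\geq\frac14(\phi_{\dave}-\varepsilon)\ell-o(\ell)$. Finally use $h|S|\leq hn$.
\end{proof}

\section{Near-optimal sets are evenly spread}\label{s:spread}

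In this section $f=\delta_r$. The set of half-edges is $X=V\times\Z_r$. We view the uniform matching $M$ as an involution of $X$ without fixed points. For $x,x'\in X$, the \emph{switching} $M^{xx'}$ is the conjugate of $M$ by the transposition of $x$ and $x'$. It replaces at most two edges, so it changes each $c(S)$ by at most $2$.

A \emph{relabelling} is a permutation $g$ of $X$ that permutes the blocks $\{v\}\times\Z_r$. It acts on $V$, and it acts on matchings by $g\cdot M=gMg^{-1}$. We write $\|\cdot\|$ for the Euclidean norm on $\R^V$.

\subsection{Stable functions are nearly constant}

\begin{lemma}\label{l:rigid}
Fix $L<\infty$. For each $n$, let $M\mapsto p(M)\in[0,1]^V$ satisfy
\[
p_{gv}(g\cdot M)=p_v(M),\qquad \|p(M)-p(M^{xx'})\|^2\leq L
\]
for all $M$, $v$, $x$, $x'$ and all relabellings $g$. Let $\bar p(M)$ be the average of the coordinates of $p(M)$. Then $\EE\|p-\bar p\mathbf 1\|^2=o(n)$.
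\end{lemma}

\begin{proof}
Let $y,y'\in X$ be uniform, and independent of each other and of $M$. Let $u,v$ be their vertices. Since $\EE(p_u-p_v)^2=\frac2n\EE\|p-\bar p\mathbf 1\|^2$, we must show that $\EE(p_u-p_v)^2\to0$.

\smallskip\noindent\emph{Step 1: Two trees.}
Let $\pi(v,i)=(v,i+1)$. Let $\cW_R$ be the set of words $w=(i_0,\dots,i_R)$ with $i_0\in\Z_r$ and $i_1,\dots,i_R\in\Z_r\setminus\{0\}$, and put
\[
T_w=\pi^{i_R}M\pi^{i_{R-1}}M\cdots M\pi^{i_0}.
\]
For fixed $M$, each $T_w$ is a bijection of $X$. Let $\cE_R$ be the event that the non-backtracking walks of length at most $R$ from $u$ and from $v$ all end in different vertices. For fixed $R$ we have $\PP(\cE_R)\to1$, because exploring these walks reveals a bounded number of edges.

On $\cE_R$ the walks span two disjoint trees of depth $R$. Call a half-edge at a vertex of these trees \emph{inner} if it is part of a tree edge, and \emph{outer} otherwise. The outer half-edges are exactly $T_wy$ and $T_wy'$, $w\in\cW_R$.

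For $I\subseteq\cW_R$, let $M^I$ be the conjugate of $M$ by the product of the disjoint transpositions $(T_wy\ \,T_wy')$, $w\in I$. The matchings $M^I$ and $M$ agree on the inner half-edges. So $(M,y,y')\mapsto(M^I,y,y')$ is a measure-preserving involution of $\cE_R$ that leaves both trees unchanged, and $(M^I)^{I'}=M^{I\triangle I'}$.

Let $g$ be the relabelling that exchanges corresponding half-edges of the two trees, both inner and outer, and fixes all others. Its restriction to the inner half-edges commutes with $M$. Hence $g\cdot M=M^{\cW_R}$, and so
\begin{equation}\label{e:swap}
p_u(M^{\cW_R})=p_v(M)\qquad\text{on }\cE_R .
\end{equation}

\smallskip\noindent\emph{Step 2: Enflo's inequality.}
Every real function $q$ on the subsets of a finite set $\cW$ satisfies
\[
\sum_I\big(q(I)-q(\cW\setminus I)\big)^2\leq\sum_{w\in\cW}\sum_I\big(q(I)-q(I\triangle\{w\})\big)^2 .
\]
Indeed, in the Fourier-Walsh basis the squared coefficient indexed by $A$ has weight $4\cdot\mathbf 1\{|A|\text{ odd}\}$ on the left and weight $4|A|$ on the right. Apply this to $q(I)=p_u(M^I)$ and integrate over $\cE_R$. By the invariance in Step 1 and by \eqref{e:swap},
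\begin{equation}\label{e:enflo}
\EE\big[(p_u-p_v)^2;\cE_R\big]\leq\sum_{w\in\cW_R}\EE\Big[\big(p_u(M)-p_u(M^{\{w\}})\big)^2;\cE_R\Big].
\end{equation}

\smallskip\noindent\emph{Step 3: Summing over the radius.}
Fix $R_0$ and sum \eqref{e:enflo} over $R=0,\dots,R_0$. At a cost $o(1)$ we may drop $\cE_R$ on the left, and replace it on the right by $\cE_{R_0}$. The event $\cE_{R_0}$ is contained in the event that the half-edges $T_wy$, $w\in\cW_0\cup\dots\cup\cW_{R_0}$, are distinct, and the latter depends only on $(M,y)$. Given $(M,y)$, each $T_wy'$ is uniform on $X$. We may therefore bound the sum over $w$ by a sum over all $x=T_wy\in X$, and get
\begin{align*}
(R_0+1)\,\EE(p_u-p_v)^2
&\leq\frac1{|X|}\sum_{x,x'\in X}\EE\big(p_u(M)-p_u(M^{xx'})\big)^2+o(1)\\
&=\frac1{n|X|}\sum_{x,x'\in X}\EE\|p(M)-p(M^{xx'})\|^2+o(1)\leq rL+o(1).
\end{align*}
Let $n\to\infty$ and then $R_0\to\infty$.
\end{proof}

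\subsection{The spreading lemma}

\begin{lemma}\label{l:spread}
Fix $\alpha,\varepsilon\in(0,1)$ and $K<\infty$, and put $k=\lfloor\alpha n\rfloor$. For each $n$ and $M$, let $F_M$ be a real function on the $k$-element subsets of $V$ such that
\[
F_{g\cdot M}(gU)=F_M(U),\qquad|F_M(U)-F_{M^{xx'}}(U)|\leq K
\]
for all $U$, $x$, $x'$ and all relabellings $g$. Then w.h.p.\ the following holds. For every $W\subseteq V$ there is a $U$ with
\[
F_M(U)\leq\min F_M+\varepsilon n,\qquad|U\cap W|\geq\alpha|W|-\varepsilon n .
\]
\end{lemma}

Note that $W$ is allowed to depend on $M$.

\begin{proof}
Put $\theta=\varepsilon^2/4$. For a probability measure $\nu$ on the $k$-element subsets, let $p^\nu_v=\nu(v\in U)$ and
\[
\Psi_M(\nu)=\nu(F_M)+\theta\|p^\nu\|^2 .
\]
Let $\nu$ be a minimiser, and let $\nu'$ be arbitrary. For $t\in(0,1)$,
\[
\Psi_M(\nu)\leq\Psi_M\big((1-t)\nu+t\nu'\big)=(1-t)\Psi_M(\nu)+t\Psi_M(\nu')-\theta t(1-t)\|p^\nu-p^{\nu'}\|^2 .
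\]
Letting $t\downarrow0$, we obtain
\begin{equation}\label{e:conv}
\Psi_M(\nu')-\Psi_M(\nu)\geq\theta\|p^\nu-p^{\nu'}\|^2 .
\end{equation}
In particular, $p(M):=p^\nu$ is the same for all minimisers, and so $p_{gv}(g\cdot M)=p_v(M)$.

Let $M'$ be a switching of $M$, and let $\nu'$ minimise $\Psi_{M'}$. Adding \eqref{e:conv} to its counterpart for $M'$ gives
\[
2\theta\|p(M)-p(M')\|^2\leq(\nu'-\nu)(F_M-F_{M'})\leq2K .
\]
So Lemma~\ref{l:rigid} applies, with $\bar p=k/n$. By the Markov and Cauchy-Schwarz inequalities, w.h.p.
\[
\nu(|U\cap W|)=\sum_{v\in W}p_v(M)\geq\alpha|W|-\tfrac12\varepsilon n\qquad\text{for all }W\subseteq V .
\]
Comparing $\nu$ with a point mass at a minimiser of $F_M$, we see that $\nu(F_M)\leq\min F_M+\theta n$. Hence the sets $U$ with $F_M(U)>\min F_M+\varepsilon n$ have $\nu$-mass at most $\varepsilon/4$, and they contribute at most $\varepsilon n/4$ to $\nu(|U\cap W|)$. One of the remaining sets must have $|U\cap W|\geq\alpha|W|-\varepsilon n$.
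\end{proof}

\section{Proof of Theorem~\ref{t:reg}}\label{s:preg}

\subsection{Fields below $r-2$}

Let $0<h<r-2$. By Lemma~\ref{l:exp}(a)--(b) there are constants $\kappa,\delta\in(0,\frac14]$ such that w.h.p.
\begin{equation}\label{e:E}
H(S)\geq\kappa|S|\ \text{ if }|S|\leq2\delta n,\qquad c(S)\geq\kappa\min\{|S|,n-|S|\}\ \text{ for all }S .
\end{equation}
We work on this event. The first inequality gives $\Gamma^\star\geq\kappa\delta n$. Define the constants
\[
\alpha=\frac{\kappa\delta}{2r},\qquad b=\frac{\kappa\alpha^2}{2r},\qquad\lambda=\frac{4r}{\kappa b},\qquad a=\frac b{2\lambda},
\]
and put $k=\lfloor\alpha n\rfloor$. We will show that w.h.p.
\begin{equation}\label{e:goal}
\cV(S)\leq\max\big\{r\alpha n,\ \Gamma^\star-\tfrac12an\big\}\qquad\text{for all }S\neq\boxminus,\boxplus .
\end{equation}
Since $r\alpha n\leq\Gamma^\star-\frac12\kappa\delta n$, this proves (H) with a linear gap.

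\smallskip\noindent\emph{Step 1: Very small and very large sets.}
If $0<|S|\leq\alpha n$, then $H(S)>H(\boxminus)$ by \eqref{e:E}. We remove the vertices of $S$ one by one, and $H$ stays at most $r\alpha n$. If $0<n-|S|\leq\alpha n$, then we add the missing vertices, each at a cost of at most $r$. In both cases $\cV(S)\leq r\alpha n$. From now on $\alpha n<|S|<(1-\alpha)n$.

\smallskip\noindent\emph{Step 2: The cost of a nucleation.}
A \emph{nucleation} is an increasing path $\gamma=(\gamma_0,\dots,\gamma_m)$ with $\gamma_0=\emptyset$ and $m\geq\delta n$. Its \emph{cost} is
\[
F(\gamma)=m+\lambda\,[H(\gamma_m)]_++\frac4a\Big[\max_tH(\gamma_t)-\Gamma^\star\Big]_+ .
\]
Let $F^\star$ be the minimal cost. By Lemma~\ref{l:mono}, $F^\star\leq n$.

For $|U|=k$, let $F_M(U)$ be the minimal cost of a nucleation with $\gamma_k=U$. As $k\leq\delta n$, we have $\min F_M=F^\star$. A switching changes each value of $H$, and hence also $\Gamma^\star$, by at most $2$. So $F_M$ satisfies the assumptions of Lemma~\ref{l:spread} with $K=2\lambda+16/a$. We apply that lemma with $\varepsilon=b/2$, and work on the resulting event, which does not depend on $S$.

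Let $W$ be the set of vertices outside $S$ that have a neighbour in $S$. By \eqref{e:E}, $|W|\geq c(S)/r\geq\kappa\alpha n/r$, so that $\alpha|W|\geq2bn$. Thus there is a nucleation $\gamma$ with
\begin{equation}\label{e:choice}
F(\gamma)\leq F^\star+\tfrac12bn,\qquad|\gamma_k\cap W|\geq bn .
\end{equation}
Write $A=\gamma_m$. Since $F(\gamma)\leq2n$,
\begin{equation}\label{e:cheap}
[H(A)]_+\leq\frac{2n}\lambda,\qquad\max_tH(\gamma_t)\leq\Gamma^\star+\tfrac12an .
\end{equation}

\smallskip\noindent\emph{Step 3: The gain from $S$.}
Put $B_t=S\cap\gamma_t$ and $e_t=e(S\setminus\gamma_t,\gamma_t\setminus S)$. By \eqref{e:sub},
\begin{equation}\label{e:gain}
H(S\cup\gamma_t)-H(S)=H(\gamma_t)-g_t,\qquad g_t:=H(B_t)+2e_t .
\end{equation}
Let $\tau$ be the first $t\leq m$ with $H(S\cup\gamma_t)<H(S)$, and let $\tau=m+1$ if there is none. We claim that
\begin{equation}\label{e:claim}
g_t\geq[H(A)]_++an\qquad\text{for }k\leq t<\tau .
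\end{equation}

Suppose first that $|B_t|<\delta n$. Each vertex of $\gamma_k\cap W$ lies in $\gamma_t\setminus S$ and has a neighbour either in $B_t$ or in $S\setminus\gamma_t$. Hence $r|B_t|+e_t\geq bn$. By \eqref{e:E},
\[
g_t\geq\kappa|B_t|+2e_t\geq\frac{\kappa bn}r=\frac{4n}\lambda .
\]
Together with \eqref{e:cheap} and $a\leq2/\lambda$, this gives \eqref{e:claim}.

Suppose next that $|B_t|\geq\delta n$. After deleting repetitions, $(B_0,\dots,B_t)$ is a nucleation $\gamma'$. For $s\leq t<\tau$ the left-hand side of \eqref{e:gain} at time $s$ is non-negative, so $H(B_s)\leq H(\gamma_s)$. Thus the third term in the cost of $\gamma'$ is at most that of $\gamma$. Moreover, $B_t$ is a subset of $A$ that misses $\gamma_k\cap W$, so $|B_t|\leq m-bn$. By \eqref{e:choice},
\[
F(\gamma)-\tfrac12bn\leq F^\star\leq F(\gamma')\leq F(\gamma)-bn+\lambda\big([H(B_t)]_+-[H(A)]_+\big).
\]
Hence $[H(B_t)]_+\geq[H(A)]_++an>0$, and \eqref{e:claim} follows again.

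\smallskip\noindent\emph{Step 4: The escape from $S$.}
If $\tau=m+1$, then \eqref{e:gain} and \eqref{e:claim} at $t=m$ give $H(S\cup A)<H(S)$, a contradiction. So the path $(S\cup\gamma_t)_{0\leq t\leq\tau}$ leads from $S$ to a configuration of lower energy.

For $t<k$ we have $g_t\geq0$ by \eqref{e:E}, and so $H(S\cup\gamma_t)-H(S)\leq H(\gamma_t)\leq r\alpha n$. For $k\leq t<\tau$, it follows from \eqref{e:cheap}--\eqref{e:claim} that $H(S\cup\gamma_t)-H(S)\leq\Gamma^\star-\frac12an$. This proves \eqref{e:goal}.

\subsection{Fields from $r-2$ onwards}

If $h\geq r$, then $H(\{v\})\leq0$ for every $v$, and (H) fails by Lemma~\ref{l:gap}(b).

Let $r-2\leq h<r$, and suppose that the graph is connected, which is the case w.h.p. If $v$ carries a self-loop, then $H(\{v\})\leq r-2-h\leq0$, and (H) fails. If there are no self-loops, then every flip from $\boxminus$ costs $r-h>0$, so $\cV(\boxminus)>0$. From any $S\neq\boxminus,\boxplus$ we can reach $\boxplus$ by repeatedly adding a vertex adjacent to the current set. Each step changes $H$ by at most $r-2-h\leq0$, so $\cV(S)=0$. Thus (H) holds if and only if there are no self-loops.

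The number of self-loops is asymptotically Poisson with mean $(r-1)/2$. The probability that $\CM_n$ is simple has a positive limit, and conditioned on this event $\CM_n$ is the uniform simple $r$-regular graph \cite[Chapter 7]{vdH}. The remaining statements of the theorem follow. \qed

\section{Proof of Theorem~\ref{t:gen}}\label{s:pgen}

The conditions of the theorem are strict inequalities, continuous in $\phi$. To lighten the notation we use Lemma~\ref{l:exp}(b)--(c) with $\varepsilon=0$. Restoring $\varepsilon$ changes each of the estimates below by an arbitrarily small multiple of $\ell$, and preserves the strict inequalities.

\subsection{Condition (a)}

Put $\alpha=\phi/16$ and $\mu(S)=\min\{\ell_S,\ell-\ell_S\}$. By Lemma~\ref{l:exp},
\[
c(S)\geq\tfrac12\phi\,\mu(S),\qquad\Gamma^\star\geq(\tfrac14\phi-\eta)\ell .
\]
Let $S\neq\boxminus,\boxplus$. If $\ell_S\leq\alpha\ell$, then $H(S)\geq(\frac12\phi-\eta)\ell_S>0$, and removing the vertices of $S$ shows that $\cV(S)\leq\alpha\ell$. If $\ell-\ell_S\leq\alpha\ell$, then adding the missing vertices gives the same bound.

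Let $\mu(S)>\alpha\ell$. Then $H(S)\geq(\phi^2/32-\eta)\ell>0$, so both $\boxminus$ and $\boxplus$ have lower energy than $S$. Let $\gamma$ be the path in Lemma~\ref{l:mono}. It satisfies $c(\gamma_t)\leq\Gamma^\star+\eta\ell$ for all $t$. Let $t_0$ be the first time at which $\ell_{\gamma_t}\geq2\alpha\ell$. One of the sets $S$ and $V\setminus S$, call it $S'$, satisfies $\ell_{S'\cap\gamma_{t_0}}\geq\alpha\ell$. Then $\mu(S'\cap\gamma_t)\geq\alpha\ell$ for all $t\geq t_0$. By \eqref{e:sub} for $c$,
\[
c(S'\cup\gamma_t)-c(S')\leq c(\gamma_t)-c(S'\cap\gamma_t)\leq
\begin{cases}2\alpha\ell,&t<t_0,\\ \Gamma^\star+\eta\ell-\frac12\phi\alpha\ell,&t\geq t_0.\end{cases}
\]
If $S'=S$, then $(S'\cup\gamma_t)$ is a path from $S$ to $\boxplus$. Otherwise the complements form a path from $S$ to $\boxminus$, with the same values of $c$. The field contributes at most $\eta\ell$ to any energy difference. Hence, in all cases,
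\[
\cV(S)\leq\max\Big\{\Big(\frac\phi8+\eta\Big)\ell,\ \Gamma^\star-\Big(\frac{\phi^2}{32}-2\eta\Big)\ell\Big\}.
\]
For $\eta<\phi^2/64$, both terms are smaller than $\Gamma^\star$ by a positive multiple of $\ell$.

\subsection{Condition (b)}

Let $S\neq\boxminus,\boxplus$. Suppose that $\ell_S\leq x\ell$, and put $u=\phi(1-x)$. Then $c(S)\geq u\ell_S$, and so $H(S)\geq(u-\eta)\ell_S>0$. Run the path of Lemma~\ref{l:rand} backwards, from $S$ to $\boxminus$. With $s=1-p$,
\begin{align*}
H(S_p)-H(S)&\leq p(1-p)\ell_S-(1-p^2)u\ell_S+(1-p)\eta\ell_S+o(\ell)\\
&=s\big[1+\eta-2u-s(1-u)\big]\ell_S+o(\ell)\leq\frac{x\,[1+\eta-2u]_+^2}{4(1-u)}\,\ell+o(\ell).
\end{align*}
Suppose instead that $\ell_S>x\ell$, and put $T=V\setminus S$. Then $\ell_T\leq(1-x)\ell$ and $c(T)\geq\phi x\ell_T$. As $p$ decreases from $1$ to $0$, the sets $V\setminus T_p$ lead from $S$ to $\boxplus$. The field only lowers the energy along this path, so the same computation gives
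\[
H(V\setminus T_p)-H(S)\leq c(T_p)-c(T)\leq\frac{(1-x)\,[1-2\phi x]_+^2}{4(1-\phi x)}\,\ell+o(\ell).
\]
Thus $\cV(S)\leq\frac14Q(x)\ell+o(\ell)$, uniformly in $S$. Comparison with Lemma~\ref{l:exp}(c) gives a linear gap.

\subsection{Two cases of condition (b)}

Let $\eta<\frac23-\frac43\rho_d=\frac23(2\phi-1)$, and take $x=\frac12-\frac\eta{4\phi}$. As $\eta<\frac23\phi$, we have $x\in(0,1)$ and $\eta<\phi(1-x)$. Both square brackets in $Q(x)$ equal $1-\phi+\frac12\eta$. Since $x\leq1-\phi(1-x)$ and $1-x\leq1-\phi x$,
\[
Q(x)\leq\big(1-\phi+\tfrac12\eta\big)^2<(\phi-\eta)^2\leq(\phi-\eta)^2/\phi .
\]

Next assume \eqref{e:old}, and take $x=\frac12$. From \eqref{e:old} we get $h<1-2(1-\phi)^2/(2-\phi)$, which is less than both $1$ and $\frac32\phi$. As $\eta\leq h/3$, it follows that $\eta<\frac12\phi$ and $2\eta^2\leq\frac29h$. Using \eqref{e:old} again, and $\dave\geq3$, we find that
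\[
Q(\tfrac12)=\frac{(1-\phi+\eta)^2}{2-\phi}\leq\frac{2(1-\phi)^2}{2-\phi}+2\eta^2<\phi_{\dave}-\frac{2h}{\dave}-\frac{7h}9\leq\phi_{\dave}-\frac{4h}{\dave}.
\]
This completes the proof of Theorem~\ref{t:gen}. \qed

\section{Proof of Theorems~\ref{t:fail} and \ref{t:bar}}\label{s:prest}

We use the following standard consequence of Azuma's inequality (see Wormald~\cite[Section 2]{Wo}). Given the degrees, a function of the matching that changes by at most $2$ under a switching is w.h.p.\ within $o(\ell)$ of its mean.

\subsection{Proof of Theorem~\ref{t:fail}}

(a) Let $Z$ be the number of self-loops at vertices of degree $d$, and let $N$ be the number of pairs of half-edges that could form such a loop. Given the degrees,
\[
\EE Z=\frac N{\ell-1},\qquad \EE Z(Z-1)\leq\frac{N^2}{(\ell-1)(\ell-3)} .
\]
In probability, $N/\ell\to\zeta:=f(d)\binom d2/\dave>0$. By the second moment method, $\liminf_n\PP_n(Z>0)\geq\zeta/(1+\zeta)$. A vertex $v$ of degree $d$ with a self-loop has $H(\{v\})\leq d-2-h\leq0$, so Lemma~\ref{l:gap}(b) applies.

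(b) The assumption gives $\eta(3\eta-2)>\rho_d$, which is equivalent to
\[
\tfrac14\phi-\eta(1-\eta)>\tfrac14(1-\eta)^2 .
\]
Take $q\in(1-\eta,1)$ and an integer $D>d$. Let $f$ be the law on $\{d,D\}$ with $df(d)/\dave=q$. Then $h/\dave=\eta\,(q+(1-q)d/D)$. Choosing $q$ close to $1-\eta$ and $D$ large, we achieve that
\begin{equation}\label{e:sep}
\tfrac14\phi-h/\dave>\tfrac14(1-\eta)^2 .
\end{equation}
Let $S$ be the set of vertices of degree $d$. Given the degrees, $c(S)$ has mean $\ell_S(\ell-\ell_S)/(\ell-1)$. So w.h.p.
\[
\ell_S=(q+o(1))\ell,\qquad c(S)=(q(1-q)+o(1))\ell,\qquad h|S|=\eta\ell_S .
\]
Hence $H(S)/\ell=q(1-q-\eta)+o(1)<0$. Along the path of Lemma~\ref{l:rand} we have, with $x=pq$,
\[
H(S_p)/\ell\leq x(1-x)-\eta x+o(1)\leq\tfrac14(1-\eta)^2+o(1).
\]
Therefore $\cV(\boxminus)\leq(\frac14(1-\eta)^2+o(1))\ell$. By Lemma~\ref{l:exp}(c), the inequality $\phi_{\dave}\geq\phi$ and \eqref{e:sep}, w.h.p.\ $\cV(\boxminus)<\Gamma_n^\star$. So (H) fails by Lemma~\ref{l:gap}(a). \qed

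\subsection{Proof of Theorem~\ref{t:bar}}

Let $B$ minimise $c$ among the sets of size $\lfloor n/2\rfloor$, and define $\rho$ by $c(B)=\frac14(1-\rho)\ell$, where $\ell=rn$. By \cite[Theorem 1.5]{DMS}, the random $r$-regular graph satisfies w.h.p.
\[
\frac{c(B)}n=\frac r4-P_*\sqrt{\frac r4}+o_r(\sqrt r),
\]
where $o_r$ refers to the limit $r\to\infty$ taken after $n\to\infty$. This holds for the simple graph and for the multigraph alike, because $c(B)$ is concentrated and $\CM_n$ is simple with probability bounded away from $0$. Thus $\rho=(2P_*+o_r(1))/\sqrt r$. We show that, for $\eta<1$,
\begin{equation}\label{e:two}
\frac{(1-\eta)^2}4-\frac{\rho(1+\eta)^2}4-o(1)\leq\frac{\Gamma_n^\star}\ell\leq\frac{(1-\eta)^2}{4(1+\rho)}+o(1).
\end{equation}
Up to $o(1)$, both bounds equal $\frac14(1-\eta)^2-\frac14\rho+O(\rho\eta+\rho^2)$. Multiplying by $r$ then gives the theorem.

For the upper bound, apply Lemma~\ref{l:rand} to $B$. With $x=p/2$,
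\[
H(B_p)/\ell\leq x(1-x)-\rho x^2-\eta x+o(1)\leq\frac{(1-\eta)^2}{4(1+\rho)}+o(1).
\]
Continue from $B$ to $\boxplus$ through the complements of the sets $(V\setminus B)_p$. These obey the same bound on $c$, and have a lower field term.

For the lower bound, put $x=\frac12(1-\eta)$. Every path from $\boxminus$ to $\boxplus$ visits a set $S$ of size $\lfloor xn\rfloor$. Apply Lemma~\ref{l:rand} to $T=V\setminus S$ with $p=1/(2(1-x))$. The set $T_p$ has size $\frac12n+o(n)$, and so
\[
\tfrac14(1-\rho)\ell\leq c(T_p)+o(\ell)\leq p(1-p)(1-x)\ell+p^2c(S)+o(\ell).
\]
Rearranging gives $c(S)/\ell\geq x(1-x)-\rho(1-x)^2-o(1)$. Subtracting $\eta x$, we obtain the lower bound in \eqref{e:two}. \qed

\end{document}
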